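\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\GA}{{\rm GA}}
\newcommand{\EA}{{\rm EA}}
\newcommand{\TA}{{\rm TA}}
\newcommand{\IA}{{\rm IA}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GP}{{\rm GP}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{A short proof of Lewis's theorems on\\ strongly residual coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lewis proved that two large families of strongly residual coordinates over $A[x]$ consist of coordinates. We give a short proof of both theorems. Once denominators are cleared, the maps in question are products of automorphisms and of maps that multiply a single variable by $x$. A coordinate system can be built from such a product one factor at a time. The second theorem then reduces to a division lemma for these products. The argument also shows that the characteristic zero and minimality hypotheses of that theorem are unnecessary.
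\end{abstract}

\section{Introduction}

All rings are commutative and unital, and $B^{[n]}$ denotes a polynomial ring in $n$ variables over $B$. A tuple of elements of $B^{[n]}$ is a {\em partial system of coordinates} if it can be completed to $n$ generators of this $B$-algebra. A single such element is a {\em coordinate}. The Abhyankar--Sathaye, Dolgachev--Weisfeiler and stable coordinate conjectures each proposed a way to recognize coordinates. Counterexamples to all three were announced in 2026 \cite{OAI1,OAI2}, which adds to the interest of explicit sufficient conditions.

Many candidates for coordinates over $A[x]$ are made by composing automorphisms defined over $A[x,x^{-1}]$. For instance, the first component $y+x(xz-y^2)$ of the Nagata map is also the first component of $(y+x^2z,z)\circ(y,z-y^2/x)$. The relevant notion is the following.

\begin{definition}[\cite{Lewis}]
A {\em strongly residual coordinate} is an element of $A[x]^{[n]}$ whose images in $A[x,x^{-1}]^{[n]}$ and in $(A[x]/(x))^{[n]}$ are both coordinates.
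\end{definition}

The V\'en\'ereau polynomials are the best known examples; see \cite{Vtype,BP}. In Main Theorems 1 and 2 of \cite{Lewis}, Lewis showed that many strongly residual coordinates obtained by composition are coordinates. His first theorem allows any number of variables, but the powers of $x$ that clear the denominators must vary monotonically along the composition. His second theorem drops monotonicity when the elementary factors act on two variables. Its proof is much longer: it rewrites the composition into a monotone one, using a series of commutation rules and an analysis of degrees along a word of elementary maps. Lewis later gave a direct proof of a special case of the first theorem \cite[Theorem 2]{Embeddings}. We know of no other proof of the second.

The aim of this note is to prove both theorems from three short lemmas. The starting point can be seen in the Nagata example, where clearing the denominator gives
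\begin{equation}\label{nagata}
(y,xz)\circ(y+x^2z,z)\circ(y,z-y^2/x)=(y+xz,z)\circ(y,z-y^2)\circ(y,xz).
\end{equation}
Each factor on the right is either an automorphism over $A[x]$ or the multiplication of a variable by $x$. We work in a monoid $M$ generated by such maps. Every element of $M$ yields coordinates (Lemma \ref{extend}), and this gives the first theorem. In the setting of the second theorem, dividing a component by $x$, whenever the result is still polynomial, does not lead out of $M$ (Lemma \ref{divide}). We may therefore clear denominators generously and remove the surplus powers of $x$ afterwards. This replaces both the rewriting and the analysis of degrees.

Several ingredients have earlier sources. Lemma \ref{lift} is an instance of the lifting of automorphisms to affine modifications, as in Kaliman and Zaidenberg \cite[\S2]{KZ}. The strategy of Lemma \ref{extend}, namely to conjugate and to correct on the left by elementary maps, is that of \cite[Lemma 10 and Theorem 13]{Lewis}; we only streamline it. Alternating changes of variables with division by a prime of the base ring goes back at least to Sathaye \cite{Sathaye}. The new step is Lemma \ref{divide}. The closest statement we know is due to Cassou-Nogu\`es and Daigle \cite{CD}: among birational endomorphisms of the plane over an algebraically closed field, the monoid generated by automorphisms and simple affine contractions is factorially closed.

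We do not invoke any of these results. The only theorem we quote is one of Berson, van den Essen and Wright. As in \cite{Lewis}, it is needed only for the supplementary assertions on stable tameness. Statement numbers in \cite{Lewis} refer to the arXiv version.

\section{Preliminaries}

Fix a ring $A$ and variables $y=(y_1,\ldots,y_m)$, $z=(z_1,\ldots,z_n)$. Put
$$R=A[x],\qquad S=A[x,x^{-1}],\qquad C=A[y],$$
and write $R^{[m]}=R[y]$, $R^{[m+n]}=R[y,z]$, and likewise for $S$. We use the following groups, where $B$ is any ring.
\begin{enumerate}
\item $\GA_n(B)$ is the group of polynomial automorphisms of affine $n$-space over $B$, written as tuples of components.
\item $\EA_n(B)$ is generated by the {\em elementary} maps, which add to one variable a polynomial in the others.
\item $\TA_n(B)$, the group of {\em tame} maps, is generated by $\EA_n(B)$ and $\GL_n(B)$. A map is {\em stably tame} if it becomes tame after adjoining variables on which it acts trivially.
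\item $\GP_n(B)$ is generated by the permutation matrices and the invertible diagonal matrices.
\item $\IA_{m+n}(R)$ is the kernel of the reduction $\GA_{m+n}(R)\to\GA_{m+n}(A)$ modulo $x$.
\end{enumerate}

We compute inside $\GA_{m+n}(S)$, which contains $\GA_{m+n}(R)$, $\GA_{m+n}(A)$ and $\GA_n(S^{[m]})$. For a map that fixes $y$ we list only the $z$-components. We write $\phi(f)$ for the result of substituting the components of $\phi$ into $f$, and $\phi\psi$ for $\phi\circ\psi$. Thus $(\phi\psi)(f)=\psi(\phi(f))$.

Call $\phi$ {\em integral} if all its components lie in $R^{[m+n]}$. It then has a reduction $\bar\phi$ modulo $x$, and reduction respects composition. A map lies in $\GA_{m+n}(R)$ exactly when both it and its inverse are integral.

Write $\phi\sim\psi$ if $\phi(y_j)=\psi(y_j)$ for all $j$. We will use two evident rules:
\begin{equation}\label{rules}
\phi\sim\psi\ \Longrightarrow\ \phi g\sim\psi g\ \text{ for every $g$},
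\qquad\quad
\gamma\phi\sim\phi\ \text{ if $\gamma$ fixes $y$}.
\end{equation}

\begin{definition}
Let $d_k=(z_1,\ldots,xz_k,\ldots,z_n)$. For $\tau=(t_1,\ldots,t_n)\in\IZ^n$ and a group $H$ of maps, put
$$d^\tau=d_1^{t_1}\cdots d_n^{t_n},\qquad H^\tau=d^{-\tau}Hd^\tau,\qquad A_\tau=R[y,x^{t_1}z_1,\ldots,x^{t_n}z_n].$$
We order $\IZ^n$ componentwise.
\end{definition}

Here $H^\tau$ and $A_\tau$ have the same meaning as in \cite{Lewis}. The condition $\omega(A_\tau)\subset R^{[m+n]}$ says precisely that $d^\tau\omega$ is integral.

\begin{definition}
Let $U$ be the group of all $u\in\GA_{m+n}(R)$ whose reduction fixes $y$, so that $\bar u\in\GA_n(C)$. Let $M$ be the monoid generated by $U$ and $d_1,\ldots,d_n$.
\end{definition}

Every element of $M$ is integral, and its reduction fixes $y$. Since $u=\bar u\,(\bar u^{-1}u)$ for $u\in U$, the monoid $M$ is also generated by the set
$$\mathcal G=\IA_{m+n}(R)\ \cup\ \GA_n(R^{[m]})\ \cup\ \{d_1,\ldots,d_n\}.$$

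The three lemmas are proved in Section \ref{calculations}, and the two Main Theorems are stated and proved in Section \ref{maintheorems}. We first record a convenient special case and two examples. None of these is used later.

\begin{theorem}
Let $A$ be a domain, $m=1$, and $\phi\in\EA_2(S[y])$. Suppose that $F_k=x^{t_k}\phi(z_k)$ lies in $R[y,z_1,z_2]$ for $k=1,2$. Then $y+xQ(F_1,F_2)$ is a coordinate over $R$ for every $Q\in R^{[2]}$.
\end{theorem}
\begin{proof}
Factor $\phi=\Phi_0\cdots\Phi_q$ into elementary maps. Apply Main Theorem \ref{mt2} with all $\rho_i=\id$, with $\tau_0=(t_1,t_2)$, and with
$$\alpha_0=(y+xQ(x^{t_1}z_1,x^{t_2}z_2),z_1,z_2).$$
For $i>0$, take $\alpha_i=\id$ and $\tau_i$ large.
\end{proof}

\begin{example}
The right side of \eqref{nagata} lies in $M$. By Lemma \ref{extend}, the polynomial $y+x(xz-y^2)$ is a coordinate.
\end{example}

\begin{example}
Lewis's application to V\'en\'ereau-type polynomials takes the following form. Let $m=1$, $n=3$, $p=yz_2+z_1^2$ and $Q\in R^{[2]}$. Set
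\begin{align*}
a&=(y+xQ(z_1,z_2),z_1,z_2,z_3), & \kappa&=(z_1,z_2,z_3+p),\\
\epsilon&=(z_1+yz_3,\ z_2-2z_1z_3-yz_3^2,\ z_3).
\end{align*}
The element $a\,\epsilon\,d_1d_2^2\,\kappa\,d_3\,\epsilon^{-1}$ of $M$ has $y$-component
$$y+xQ(xz_1+yp,\ x^2z_2-2xz_1p-yp^2).$$
This polynomial therefore becomes a coordinate once $z_3$ is adjoined. El Kahoui and Ouali \cite{EKO} have since shown that one extra variable suffices for every residual coordinate over $\IC[x]$.
\end{example}

\section{Main results}

\subsection{Calculations}\label{calculations}

The first two lemmas hold for every ring $A$ and every $n$.

\begin{lemma}\label{lift}
Let $I\subset\{1,\ldots,n\}$ and $d_I=\prod_{k\in I}d_k$. If $u\in U$ and $\bar u$ maps the ideal $(z_k:k\in I)$ of $C[z]$ onto itself, then $d_I^{-1}ud_I\in U$.
\end{lemma}
\begin{proof}
For $k\in I$, the component $u(z_k)$ lies in the ideal generated by $x$ and the $z_l$ with $l\in I$. It becomes divisible by $x$ when these $z_l$ are replaced by $xz_l$. Hence $d_I^{-1}ud_I$ is integral. The same argument applies to $u^{-1}$, so $d_I^{-1}ud_I\in\GA_{m+n}(R)$. Its $y_j$-component is $d_I(u(y_j))\equiv y_j\pmod x$.
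\end{proof}

\begin{lemma}\label{extend}
For every $\mu\in M$ there is $\theta\in\IA_{m+n}(R)$ with $\theta\sim\mu$. If $\mu$ is a product of elements of $\mathcal G\cap\TA_{m+n}(S)$, then $\theta$ can be chosen in $\TA_{m+n}(S)$.
\end{lemma}
\begin{proof}
By \eqref{rules} and induction on the number of factors, it suffices to find, for each $\theta\in\IA_{m+n}(R)$ and $g\in\mathcal G$, an element $\theta'\in\IA_{m+n}(R)$ with $\theta'\sim\theta g$.
\begin{enumerate}
\item If $g\in\IA_{m+n}(R)$, take $\theta'=\theta g$.
\item If $g\in\GA_n(R^{[m]})$, take $\theta'=g^{-1}\theta g$.
\item If $g=d_k$, then $u=d_k^{-1}\theta d_k\in U$ by Lemma \ref{lift}. Take $\theta'=\bar u^{-1}u$.
\end{enumerate}
In the last case $\bar u$ is elementary: if $\theta(z_k)=z_k+xG$, then $\bar u$ adds $\bar G|_{z_k=0}$ to $z_k$ and fixes the other variables. So in each case $\theta'$ is tame over $S$ whenever $\theta$ and $g$ are.
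\end{proof}

Now let $n=2$. Let $M_r$ be the set of products of elements of $U$ and exactly $r$ factors from $\{d_1,d_2\}$, and put $M_{-1}=\emptyset$. The swap $\pi=(z_2,z_1)$ lies in $U$ and $d_2=\pi d_1\pi$, so $M_r=Ud_1M_{r-1}$ for $r\geq1$.

The idea of the next proof is that, modulo $x$, the map $d_1$ collapses the plane onto a line, and a map into a line is either dominant or constant.

\begin{lemma}[Division]\label{divide}
Let $A$ be a domain and $n=2$. If $\mu\in M_r$ and $x$ divides $\mu(z_k)$ in $R^{[m+2]}$, then $\mu\in d_kM_{r-1}$.
\end{lemma}
\begin{proof}
We use induction on $r$. For $r=0$ the hypothesis cannot hold, because $\bar\mu$ is an automorphism. Let $r\geq1$. Replacing $\mu$ by $\pi\mu$ if necessary, we may assume $k=1$. Write
$$\mu=ud_1\nu,\qquad u\in U,\quad\nu\in M_{r-1}.$$
Put $\bar u=(f,h)$ and $b=\bar\nu(z_2)$, so that $f,h,b\in C[z_1,z_2]$. The hypothesis $\bar\mu(z_1)=0$ reads
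$$f(0,b)=0.$$

{\em Case 1: $b\notin C$.} Since $C$ is a domain, $b$ is not a root of any nonzero polynomial over $C$. Hence $f(0,z_2)=0$, that is, $z_1$ divides $f$. But $f$ is irreducible, being the image of $z_1$ under an automorphism, so $(f)=(z_1)$. Lemma \ref{lift} gives $ud_1\in d_1U$, and thus $\mu\in d_1M_{r-1}$.

{\em Case 2: $b\in C$.} For $c\in C$ let $T_c=(z_1,z_2+c)$. This map lies in $U$ and commutes with $d_1$. The $z_2$-component of $T_b^{-1}\nu\in M_{r-1}$ is divisible by $x$. By induction, $\nu=T_bd_2\nu'$ with $\nu'\in M_{r-2}$.

Put $c=h(0,b)\in C$. As $\bar u$ sends the point $(0,b)$ to $(0,c)$, the reduction of $v=T_c^{-1}uT_b\in U$ fixes the origin. It therefore maps the ideal $(z_1,z_2)$ onto itself. Lemma \ref{lift} gives $vd_1d_2=d_1d_2v'$ with $v'\in U$. Hence
\[
\mu=uT_b\,d_1d_2\,\nu'=T_cv\,d_1d_2\,\nu'=d_1\,(T_c\,d_2\,v'\nu')\in d_1M_{r-1}.\qedhere
\]
\end{proof}

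\begin{corollary}\label{saturated}
Let $A$ be a domain and $n=2$. If $\omega$ is integral and $d^\sigma\omega\in M$ for some $\sigma\in\IZ^2$, then $\omega\in M$.
\end{corollary}
\begin{proof}
Since $d_1,d_2\in M$, we may enlarge $\sigma=(s_1,s_2)$ so that $s_1,s_2\geq0$. If $s_k>0$, then $x$ divides the $z_k$-component of $d^\sigma\omega$, and Lemma \ref{divide} allows us to lower $s_k$ by one. Repeat until $\sigma=0$.
\end{proof}

\subsection{Main Theorems}\label{maintheorems}

For stable tameness we use the following result, in the form in which it is quoted in \cite{Lewis}.

\begin{theorem}[{Berson, van den Essen and Wright \cite[Theorem 4.5]{BEW}}]\label{bew}
Suppose that $A$ is a regular domain. An element of $\GA_N(R)$ is stably tame if it has Jacobian determinant $1$, lies in $\TA_N(S)$, and reduces modulo $x$ to an element of $\EA_N(A)$.
\end{theorem}

For such $A$, this applies to every $\theta\in\IA_{m+n}(R)\cap\TA_{m+n}(S)$. Indeed, the Jacobian determinant of $\theta$ lies in $A^*$ and is congruent to $1$ modulo $x$, so it equals $1$.

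\begin{maintheorem}\label{mt1}
Let $A$ be any ring and let $\tau_0\geq\cdots\geq\tau_q$ in $\IN^n$. Consider
$$\psi=\alpha_0\Phi_0\cdots\alpha_q\Phi_q,\qquad
\alpha_i\in\IA_{m+n}^{\tau_i}(R),\quad\Phi_i\in\GA_n^{\tau_i}(R^{[m]}).$$
There is $\theta\in\IA_{m+n}(R)$ with $\theta(y_j)=\psi(y_j)$ for all $j$. In particular, the $\psi(y_j)$ form a partial system of coordinates over $R$. If $A$ is a regular domain and all $\alpha_i$ and $\Phi_i$ lie in $\TA_{m+n}(S)$, then $\theta$ can be chosen stably tame.
\end{maintheorem}
\begin{proof}
The maps $a_i=d^{\tau_i}\alpha_id^{-\tau_i}$ and $g_i=d^{\tau_i}\Phi_id^{-\tau_i}$ lie in $\mathcal G$, and
$$\psi\sim d^{\tau_0}\psi=a_0g_0\,d^{\tau_0-\tau_1}\,a_1g_1\,d^{\tau_1-\tau_2}\cdots a_qg_q\,d^{\tau_q}\in M.$$
Lemma \ref{extend} provides $\theta$. Under the additional hypotheses every factor is tame over $S$. We may then take $\theta$ tame over $S$, and Theorem \ref{bew} applies.
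\end{proof}

\begin{maintheorem}\label{mt2}
Let $A$ be a domain. For $0\leq i\leq q$, take $\tau_i\in\IZ^2$, $\alpha_i\in\IA_{m+2}^{\tau_i}(R)$, $\rho_i\in\GP_2(S^{[m]})$ and an elementary map $\Phi_i\in\EA_2(S^{[m]})$. Suppose that each of the products
$$\omega_i=\alpha_i\rho_i\Phi_i\cdots\alpha_q\rho_q\Phi_q$$
satisfies $\omega_i(A_{\tau_i})\subset R^{[m+2]}$. Then there is $\theta\in\IA_{m+2}(R)$ with $\theta(y_j)=\omega_0(y_j)$ for all $j$.
\end{maintheorem}
\begin{proof}
Put $\omega_{q+1}=\id$ and $\tau_{q+1}=0$. We show by downward induction that $d^{\tau_i}\omega_i\in M$. Since $\omega_0\sim d^{\tau_0}\omega_0$, Lemma \ref{extend} then finishes the proof.

Assume $d^{\tau_{i+1}}\omega_{i+1}\in M$, and put $\eta=\rho_i\Phi_i\omega_{i+1}$. By symmetry we may suppose $\Phi_i=(z_1+P(z_2),z_2)$ with $P\in S^{[m]}[z_2]$. Obtain $\sigma=(s_1,s_2)$ from $\tau_{i+1}$ by increasing the first entry until
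$$e=d^\sigma\Phi_id^{-\sigma}=(z_1+x^{s_1}P(x^{-s_2}z_2),z_2)$$
is integral. Then $e\in U$ and $d^\sigma\omega_{i+1}\in M$. The units of $S^{[m]}$ have the form $\lambda x^s$ with $\lambda\in A^*$, so $\rho_id^{-\sigma}=d^{-\sigma'}\beta$ for some $\sigma'\in\IZ^2$ and $\beta\in\GP_2(A)\subset U$. Thus
$$d^{\sigma'}\eta=\beta\,e\,d^\sigma\omega_{i+1}\in M.$$

Now let $a_i=d^{\tau_i}\alpha_id^{-\tau_i}\in\IA_{m+2}(R)$. By hypothesis $d^{\tau_i}\omega_i$ is integral, and hence so is $d^{\tau_i}\eta=a_i^{-1}d^{\tau_i}\omega_i$. Corollary \ref{saturated} gives $d^{\tau_i}\eta\in M$. Therefore $d^{\tau_i}\omega_i=a_id^{\tau_i}\eta\in M$.
\end{proof}

\begin{remark}
Main Theorem 2 of \cite{Lewis} is the case in which $A$ has characteristic zero and each $\tau_i$ is the least element of $\IN^2$ with $\omega_i(A_{\tau_i})\subset R^{[m+2]}$. If elementary maps are also allowed to multiply their variable by a unit, that unit can be absorbed into $\rho_i$.
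\end{remark}

\begin{remark}
Components that reduce to nonzero constants, as may happen in Case 2 of Lemma \ref{divide}, need separate attention. Take $\omega=(z_1,1+xz_2)$ and $\Phi=(z_1+(z_2-1)/x,z_2)$. Both $\omega$ and $\Phi\omega=(z_1+z_2,1+xz_2)$ are integral, and no component of $\omega$ is divisible by $x$, yet $\Phi$ is not integral. So \cite[Lemma 21]{Lewis} does not hold as stated (take $\sigma=\tau=0$ there). The proof above covers this situation.
\end{remark}

Main Theorem 2 of \cite{Lewis} makes no claim about stable tameness, but its consequence \cite[Theorem 3]{Lewis} does. For completeness we check that our argument gives this as well.

\begin{proposition}
In Main Theorem \ref{mt2}, suppose that $A$ is a regular domain and that all $\alpha_i$ lie in $\TA_{m+2}(S)$. Then $\theta$ can be chosen stably tame.
\end{proposition}
\begin{proof}
Let $E=\langle\EA_2(C),\GP_2(A)\rangle$, and let $U'$ be the group of all $u\in U\cap\TA_{m+2}(S)$ with $\bar u\in E$. We claim that Lemma \ref{divide}, Corollary \ref{saturated} and the induction in Main Theorem \ref{mt2} remain valid when $M$ is defined with $U'$ in place of $U$. The maps $\pi$, $T_c$, $e$, $\beta$ and $a_i$ all lie in $U'$. It remains to consider the two conjugates formed in Lemma \ref{divide}. They are tame over $S$, so only their reductions need checking.

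In Case 1, $u(z_1)=\lambda z_1+xG$ with $\lambda\in A^*$, and $d_1^{-1}ud_1$ reduces to
$$(\lambda z_1+\bar G(0,z_2),\ h(0,z_2)).$$
Since $\bar u$ induces an automorphism of $C[z_1,z_2]/(z_1)=C[z_2]$, we have $h(0,z_2)\in A^*z_2+C$. So this reduction lies in $E$.

In Case 2, $\bar v'$ is affine in $z$, and its linear part is the Jacobian matrix of $\bar v\in E$ with respect to $z$, evaluated at $z=0$. By the chain rule, this matrix is a product of elementary matrices over $C$ and elements of $\GP_2(A)$. So $\bar v'\in E$, and the claim follows.

Thus $d^{\tau_0}\omega_0$ is a product of copies of $d_1,d_2$ and elements $u\in U'$. Each such $u=\bar u\,(\bar u^{-1}u)$ is a product of two elements of $\mathcal G\cap\TA_{m+2}(S)$. Now apply Lemma \ref{extend} and Theorem \ref{bew}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEW} J.~Berson, A.~van den Essen and D.~Wright, {\em Stable tameness of two-dimensional polynomial automorphisms over a regular ring}, Adv. Math. 230 (2012), 2176--2197; arXiv:0707.3151.

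\bibitem{BP} J.~Blanc and P.-M.~Poloni, {\em Bivariables and V\'en\'ereau polynomials}, arXiv:2004.10739.

\bibitem{CD} P.~Cassou-Nogu\`es and D.~Daigle, {\em Compositions of birational endomorphisms of the affine plane}, arXiv:1307.3977.

\bibitem{EKO} M.~El Kahoui and M.~Ouali, {\em A note on residual coordinates of polynomial rings}, J. Commut. Algebra 10 (2018), 317--326.

\bibitem{KZ} Sh.~Kaliman and M.~Zaidenberg, {\em Affine modifications and affine hypersurfaces with a very transitive automorphism group}, Transform. Groups 4 (1999), 53--95; arXiv:math/9801076.

\bibitem{Vtype} D.~Lewis, {\em V\'en\'ereau-type polynomials as potential counterexamples}, arXiv:1007.2230.

\bibitem{Lewis} D.~Lewis, {\em Strongly residual coordinates over $A[x]$}, arXiv:1304.1765.

\bibitem{Embeddings} D.~Lewis, {\em A unified approach to embeddings of a line in 3-space}, arXiv:2203.08178.

\bibitem{OAI1} OpenAI, {\em An explicit failure of complex affine-space cancellation}, preprint, September 2026, github.com/openai/math.

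\bibitem{OAI2} OpenAI, {\em A stable coordinate that is not a coordinate in four variables}, preprint, October 2026, github.com/openai/math.

\bibitem{Sathaye} A.~Sathaye, {\em Polynomial ring in two variables over a D.V.R.: a criterion}, Invent. Math. 74 (1983), 159--168.

\end{thebibliography}

\end{document}
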